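\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\magic}{magic}

\title[A short proof of the closed formula]{A short proof of the closed formula in the deformed affine nilHecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The affine symmetric group of type $\tilde{A}_2$ has a $q$-deformed reflection representation, with its own Demazure operators. Elias, Juteau and Young found a closed formula for the value of a product of $\ell$ such operators on a monomial of degree $\ell$. We give a short proof of their formula, including all signs, powers of $q$ and edge cases. The braid relation supplies a recursion with three terms, and checking it comes down to two identities between polynomials of degree one. We also deduce their formula at a root of unity.
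\end{abstract}

\maketitle

\tableofcontents

%========================================================
\section{Introduction} \label{sec:intro}
%========================================================

The affine Weyl group of type $\tilde{A}_{n-1}$ acts on a $q$-deformation of its reflection representation. Elias \cite{E} used this deformation to formulate a quantum geometric Satake equivalence; see also the recent work \cite{ET}. At a primitive $2m$-th root of unity, the image of the action is the complex reflection group $G(m,m,n)$.

In \cite{EJY1}, Elias, Juteau and Young study the Demazure operators of this representation. For $n=3$ they determine which products of Demazure operators are Frobenius traces for $G(m,m,3)$. Their answer rests on the companion paper \cite{EJY2}, whose main result \cite[Theorem 5.4]{EJY2} is a closed formula, for generic $q$, for the scalars
\[ \Xi(a,b,i,k) = \pa_{(a,b,i)}(x_1^k x_2^{\ell-k}), \qquad \ell = a+b+1. \]
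Here $\pa_{(a,b,i)}$ is a product of $\ell$ Demazure operators whose indices rise for $a$ steps, then fall for $b$ steps, and end at $i$.

The proof in \cite{EJY2} is an induction on $\ell$, in which one removes the rightmost operator. If that operator is $\pa_1$, the result is a sum of up to $\ell$ earlier values of $\Xi$, each of which is itself a sum of products of quantum binomial coefficients. Evaluating these sums takes four summation theorems, one for each parity of $(a,b)$, proved by a double telescoping argument \cite[\S\S 2.5--2.6]{EJY2}. The induction also ties the generic formula to its edge cases, so that many combinations must be checked. We know of no other proof in the literature.

We give a proof in which these sums never occur. It has a single inductive step, which covers all parities and does not involve the edge case formulas. The main formula is Theorem \ref{thm:main}. The edge cases (Theorem \ref{thm:edge}) and the value at a root of unity (Theorem \ref{thm:rou}) are deduced from it afterwards.

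%========================================================
\subsection{On the proof}
%========================================================

Suppose that $b$ is even and positive. There are two ways to lengthen $\pa_{(a,b,1)}$ on the right:
\[ \pa_{(a,b,1)} \pa_0 = \pa_{(a,b+1,0)}, \qquad \pa_{(a,b,1)} \pa_2 = z^{b/2}\, \pa_{(a+2,b-1,1)}, \]
where $z^3 = q^{-2}$. The first equality is the definition, and the second follows from the braid relation. We evaluate each on a monomial for which the appended operator produces only two terms modulo $x_1x_2x_3$. This gives two relations with three terms each.

These relations do not express a longer word in terms of known quantities, since they share one unknown term. They determine $\Xi$ all the same. After a rescaling, $\Xi(a,b,1,k)$ is antisymmetric under $k \mapsto \ell-k$, while the relations force the difference of two solutions to be constant in $k$. So the difference is zero.

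It remains to check that the formula obeys the two relations. We write the formula in terms of one coefficient of a product of linear factors, in a form which is visibly symmetric in $k$ and $\ell-k$. The products which occur in a relation share almost all their factors. Once those are cancelled, what is left is an identity of degree one.

%========================================================
\subsection{Organization of the paper and other comments}
%========================================================

In \S\ref{sec:magic} we prove the two identities, and in \S\ref{sec:prelims} we define the operators. The relations and the uniqueness of their solution are in \S\ref{sec:symmetry}. The formula is stated and proved in \S\ref{sec:formula}, and specialized in \S\ref{sec:rou}. The only results we quote are the $q$-binomial theorem and the classical relations between divided differences.

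\begin{rem}
The formulas themselves are due to Elias, Juteau and Young, and like them we verify a known answer. From \cite{EJY2} we also take the reduction modulo $x_1x_2x_3$, the diagram symmetries, and the product generating function for $\magic$. Three of the four relations in Proposition \ref{prop:rec} are forms of their short recursions, and the first half of Lemma \ref{lem:braid} is noted in \cite[\S 5.3]{EJY2} to explain a vanishing edge case. All of this is reproved below. The new ingredients are the relation \eqref{recA}, the uniqueness argument of Lemma \ref{lem:unique}, and the uniform expression \eqref{eq:X} together with its verification through Lemma \ref{lem:contig}.
\end{rem}

%========================================================
\section{A little less magic} \label{sec:magic}
%========================================================

Let $p$ be a formal variable, and put
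\[ z = p^2, \qquad q = p^{-3}, \qquad t = z^3 = q^{-2}. \]
For $n \in \ZZ$ and $j \ge 0$ write $\{n\} = q^n - q^{-n}$ and ${n \brack j} = \prod_{c=1}^{j} \{n+1-c\}/\{c\}$. Set
\[ (x)_n = \prod_{c=0}^{n-1} (1-t^c x) \quad (n \ge 0), \qquad (x)_n = \prod_{c=n}^{-1} (1-t^c x)^{-1} \quad (n<0), \]
so that $(x)_{n+n'} = (x)_n (t^n x)_{n'}$ for all integers $n, n'$. The $q$-binomial theorem \cite[\S 1.3]{GR} is the identity of power series
\begin{equation} \label{qbin}
(x)_n = \sum_{j \ge 0} (-1)^j q^{-j(n-1)} {n \brack j} x^j \qquad (n \in \ZZ).
\end{equation}
For $0 \le j \le n$, the coefficient of $x^j$ can also be written $(-1)^j t^{\binom{j}{2}} (t)_n / \big((t)_j (t)_{n-j}\big)$.

The following function was introduced in \cite{EJY2}:
\[ \magic(\nu,k,\beta,\epsilon) = \sum_{j=0}^{\beta} {k-1 \brack \beta-j} {\nu-k-1 \brack j} q^{j(-3\nu+2k-2\epsilon)}. \]

%========================================================
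\subsection{Generating functions and symmetry}
%========================================================

\begin{defn}
For $\nu \ge 1$ and $k, r \ge 0$ with $k+r \ge 2\nu-1$, let
\[ M_\nu(k,r) = \frac{(tx)_{k-1}\,(tx)_{r-1}}{(tx)_{k+r-\nu}}, \qquad
\theta_\nu(k,r) = (-1)^k q^{-kr} \prod_{c=\nu}^{k+r-\nu} q^{-c}\{k-c\}. \]
Let $M_{\nu,\beta}(k,r)$ be the coefficient of $x^\beta$ in the power series $M_\nu(k,r)$.
\end{defn}

\begin{lem} \label{lem:magic}
We have $M_{\nu,\beta}(k,r) = (-1)^\beta q^{-k\beta} \magic(\nu,k,\beta,k+r-2\nu)$.
\end{lem}

\begin{proof}
Put $\epsilon = k+r-2\nu$. Then $M_\nu(k,r) = (tx)_{k-1}\, (t^{\nu+\epsilon+1}x)_{\nu-k-1}$. By \eqref{qbin} the two factors are
\[ \sum_{j} {k-1 \brack j} (-q^{-k}x)^j \quad \text{and} \quad \sum_j {\nu-k-1 \brack j} q^{j(-3\nu+2k-2\epsilon)} (-q^{-k}x)^j. \qedhere \]
\end{proof}

\begin{lem} \label{lem:sym}
We have $M_\nu(r,k) = M_\nu(k,r)$ and $\theta_\nu(r,k) = -\theta_\nu(k,r)$.
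\end{lem}

\begin{proof}
The first claim is clear. For the second, the substitution $c \mapsto k+r-c$ turns the $k+r-2\nu+1$ factors $\{r-c\}$ into the factors $-\{k-c\}$.
\end{proof}

\begin{rem}
One has $M_\nu(k,r) = (tx)_\infty (t^{k+r-\nu+1}x)_\infty / \big((t^kx)_\infty (t^rx)_\infty\big)$. After rescaling $x$, this is the generating function of the Al-Salam--Chihara polynomials in base $t$ \cite[\S 14.8]{KLS}. Up to normalization, $\magic$ is therefore a value of the Al-Salam--Chihara polynomial of degree $\beta$. We will not need this.
\end{rem}

%========================================================
\subsection{Two linear identities}
%========================================================

\begin{lem} \label{lem:contig}
Let $k, r \ge 1$ and $\ell = k+r \ge 2\nu$. Put $K = t^{k-1}$, $L = t^r$ and $N = t^{\ell-\nu}$. Then
\begin{equation} \label{thetaratios}
\theta_\nu(k,r) = (N-L)\, \theta_\nu(k-1,r), \qquad \theta_{\nu+1}(k,r+1) = -N\, \theta_\nu(k-1,r).
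\end{equation}
Moreover, the coefficients of $f = M_\nu(k-1,r)$, $h = M_\nu(k,r)$ and $g = M_{\nu+1}(k,r+1)$ satisfy, for all $\beta \ge 0$,
\begin{subequations} \label{contig}
\begin{align}
\label{contigA} (L-N)\, h_\beta + L(K-1)\, f_\beta &= (KLt^{-\beta} - N)\, g_\beta, \\
\label{contigB} (L-N)\, h_\beta + (K-1)\, f_\beta &= (t^{-\beta-1} - 1)\, g_{\beta+1}.
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
The scalars $\theta_\nu(k-1,r)$, $\theta_\nu(k,r)$ and $\theta_{\nu+1}(k,r+1)$ are obtained by multiplying $(-1)^k q^{-kr} \prod_{c=\nu+1}^{\ell-\nu} q^{-c}\{k-c\}$ by
\[ -q^{r+\ell-2\nu}, \qquad q^{k-2\nu} - q^{-k}, \qquad q^{-k} \]
respectively. This gives \eqref{thetaratios}.

The equations \eqref{contig} are the coefficients of $x^\beta$ in
\begin{align*}
(L-N)\, h + L(K-1)\, f &= KL\, g(x/t) - N g(x), \\
(L-N)\, h + (K-1)\, f &= \big(g(x/t) - g(x)\big)/x.
\end{align*}
With $F = (tx)_{k-2}(tx)_{r-1}/(tx)_{\ell-\nu}$ we have
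\begin{align*}
f &= (1-Nx)F, & g(x) &= (1-Kx)(1-Lx)F, \\
h &= (1-Kx)F, & g(x/t) &= (1-x)(1-Nx)F.
\end{align*}
After dividing by $F$, both sides of the first identity equal
\[ (KL-N) + (KN+LN-KL-KLN)\,x, \]
and both sides of the second equal $(K+L-N-1) + (N-KL)\,x$.
\end{proof}

%========================================================
\section{Preliminaries} \label{sec:prelims}
%========================================================

\begin{defn}
Let $R = \ZZ[z^{\pm 1}][x_1,x_2,x_3]$, graded with $\deg x_i = 1$. The subscripts of $x_i$, $s_i$ and $\pa_i$ are integers read modulo $3$. The $\ZZ[z^{\pm 1}]$-algebra automorphism $s_i$ and the \emph{Demazure operator} $\pa_i$ are given by
\[ s_i(x_i) = z x_{i+1}, \quad s_i(x_{i+1}) = z^{-1} x_i, \quad s_i(x_{i+2}) = x_{i+2}, \qquad \pa_i(f) = \frac{f - s_i f}{x_i - z x_{i+1}}. \]
For $a, b \ge 0$ we always write $\ell = a+b+1$, and we set
\[ \pa_{(a,b,i)} = (\pa_{i+b-a} \cdots \pa_{i+b-1})\; \pa_{i+b}\; (\pa_{i+b-1} \cdots \pa_{i}). \]
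The first bracket has $a$ factors with increasing indices, and the second has $b$ factors with decreasing indices. For $0 \le k \le \ell$, let
\[ \Xi(a,b,i,k) = \pa_{(a,b,i)}(x_1^k x_2^{\ell-k}) \in \ZZ[z^{\pm 1}]. \]
\end{defn}

As explained in \cite[\S 3]{EJY2}, these scalars account for all products of $\ell$ Demazure operators and all monomials of degree $\ell$.

We work with the variables $y_j = z^{j-2} x_j$ for $j \in \ZZ$. They are not periodic, but satisfy $y_{j+3} = t y_j$, as is customary for double affine Hecke algebras. For every $i$, the elements $y_i, y_{i+1}, y_{i+2}$ freely generate $R$, and $s_i$ and $s_{i+1}$ act on them as the two adjacent transpositions. Also
\[ \pa_i(f) = z^{i-2}\, \frac{f - s_i f}{y_i - y_{i+1}}. \]
The classical relations between divided differences therefore become
\begin{equation} \label{relations}
\pa_i s_i = -\pa_i, \qquad \pa_i^2 = 0, \qquad \pa_{i+1}\pa_i\pa_{i+1} = z\, \pa_i \pa_{i+1} \pa_i.
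\end{equation}

\begin{lem} \label{lem:basic}
In degree $\ell$, the operator $\pa_{(a,b,i)}$ kills every multiple of $y_1y_2y_3$. For $k+r = \ell$ and any $j, j'$ we have
\begin{equation} \label{rotate}
\pa_{(a,b,i+1)}(y_{j+1}^k\, y_{j'+1}^r) = z^\ell\, \pa_{(a,b,i)}(y_j^k\, y_{j'}^r).
\end{equation}
\end{lem}

\begin{proof}
The product $y_1y_2y_3$ is fixed by every $s_j$, so it commutes with every $\pa_j$. Its cofactor has degree less than $\ell$, and is killed. For \eqref{rotate}, apply the automorphism $\sigma \colon x_j \mapsto x_{j+1}$. It fixes scalars, and satisfies $\sigma \pa_j = \pa_{j+1} \sigma$ and $\sigma(y_j) = z^{-1} y_{j+1}$.
\end{proof}

%========================================================
\section{Symmetries and recursions} \label{sec:symmetry}
%========================================================

By \eqref{rotate} we can fix $i = 1$ and vary the monomial instead.

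\begin{notation}
For $k, r \ge 0$ with $k+r = \ell$, let
\[ X_{a,b}(k,r) = \pa_{(a,b,1)}(y_1^k y_2^r), \qquad Y_{a,b}(k,r) = \pa_{(a,b,1)}(y_1^k y_3^r). \]
\end{notation}

%========================================================
\subsection{Exploiting symmetry and the braid relation}
%========================================================

\begin{lem} \label{lem:XY}
We have $X_{a,b}(r,k) = -X_{a,b}(k,r)$, and
\begin{equation} \label{XitoXY}
\Xi(a,b,i,k) = \begin{cases}
z^k\, X_{a,b}(k,r) & \text{if } i = 1, \\
z^{k+\ell} q^{2k}\, Y_{a,b}(r,k) & \text{if } i = 2, \\
-z^{k-\ell}\, Y_{a,b}(k,r) & \text{if } i = 3.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The antisymmetry follows from $\pa_1 s_1 = -\pa_1$. We have $x_1^k x_2^r = z^k y_1^k y_2^r$, and \eqref{rotate} gives
\[ \pa_{(a,b,2)}(y_1^k y_2^r) = z^\ell\, \pa_{(a,b,1)}(y_0^k y_1^r), \qquad \pa_{(a,b,0)}(y_1^k y_2^r) = z^{-\ell}\, \pa_{(a,b,1)}(y_2^k y_3^r). \]
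Now use $y_0 = q^2 y_3$ and $y_2^k y_3^r = s_1(y_1^k y_3^r)$.
\end{proof}

\begin{lem} \label{lem:braid}
Let $a, b \ge 1$. If $b$ is odd, then $\pa_{(a,b,i)}$ is alternating in $y_i, y_{i+1}, y_{i+2}$: permuting these variables in the argument multiplies the value by the sign. If $b$ is even, then
\[ \pa_{(a,b,i)}\, \pa_{i+1} = z^{b/2}\, \pa_{(a+2,b-1,i)}. \]
\end{lem}

\begin{proof}
Write the braid relation as $(\pa_{j+1}\pa_j)\, \pa_{j+1} = z\, \pa_{j+3}\, (\pa_{j+1}\pa_j)$. Applying it $e$ times gives
\[ (\pa_{i+2e-1} \cdots \pa_i)\, \pa_{i+1} = z^e\, \pa_{i+2e+1}\, (\pa_{i+2e-1} \cdots \pa_i). \]
If $b = 2e$, we obtain $\pa_{(a,b,i)} \pa_{i+1} = z^e (\pa_{i+b-a} \cdots \pa_{i+b+1})(\pa_{i+b-1} \cdots \pa_i)$. Lowering the indices in the first bracket by $3$ gives the claim.

If $b = 2e-1$, the new factor $\pa_{i+b+2} = \pa_{i+b-1}$ lands next to another copy of itself, so $\pa_{(a,b,i)} \pa_{i+1} = 0$. Since $f + s_{i+1} f = \pa_{i+1}\big((x_{i+1} - z x_{i+2}) f\big)$, it follows that $\pa_{(a,b,i)} s_{i+1} = -\pa_{(a,b,i)}$. The same holds for $s_i$ by \eqref{relations}.
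\end{proof}

%========================================================
\subsection{Base cases}
%========================================================

The operator $\pa_{(1,1,1)} = \pa_1\pa_2\pa_1$ sends $y_1^2y_2$ to $z^{-2}$, and sends $y_1^3y_2$ to $z^{-2}(y_1+y_2+y_3)$. Since $\pa_{(2,1,1)} = \pa_0 \pa_{(1,1,1)}$ and $y_3 = t y_0$, we get
\begin{equation} \label{base}
X_{1,1}(2,1) = z^{-2}, \qquad X_{2,1}(3,1) = z^{-4}(t-1).
\end{equation}
By antisymmetry, these determine $X_{1,1}(k,r)$ and $X_{2,1}(k,r)$ whenever $k, r \ge 1$.

%========================================================
\subsection{Recursive formulas}
%========================================================

\begin{prop} \label{prop:rec}
Let $a \ge 1$, let $b \ge 0$ be even, and let $k, r \ge 1$ with $k+r = \ell$. Then
\begin{subequations}
\begin{align}
\label{recY} Y_{a,b}(k,r) &= z^{\ell-2}(1-t^{1-k})\, X_{a,b-1}(k-1,r) && \text{if } b \ge 2, \\
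\label{recA} X_{a,b}(k,r) + Y_{a,b}(k,r) &= z^{b/2}\, X_{a+2,b-1}(k,r+1) && \text{if } b \ge 2, \\
\label{recB} X_{a,b}(k,r) + t^{-r} Y_{a,b}(k,r) &= -z^{1-\ell}\, X_{a,b+1}(k,r+1), \\
\label{recC} X_{a,0}(k,r) + Y_{a,0}(k,r) &= z^{\ell+1} q^{2k}\, Y_{a+1,0}(r+1,k) && \text{if } b = 0.
\end{align}
\end{subequations}
The last three equations also hold for $(k,r) = (\ell,0)$, provided that the $Y$ term on the left is omitted.
\end{prop}

\begin{proof}
We have $\pa_j(y_j^{n+1}) = z^{j-2}(y_j^n + y_j^{n-1}y_{j+1} + \dots + y_{j+1}^n)$. After multiplying by a positive power of the third variable, only the two extreme terms survive modulo $y_1y_2y_3$. Thus
\begin{align*}
\pa_1(y_1^k y_3^r) &\equiv z^{-1}\big(y_2^{k-1} + t^{1-k} y_4^{k-1}\big)\, y_3^r \qquad (k \ge 2), \\
\pa_2(y_1^k y_2^{r+1}) &\equiv y_1^k\, (y_2^r + y_3^r), \\
\pa_0(y_2^k y_0^{r+1}) &\equiv z^{-2}\, y_2^k\, (y_1^r + t^{-r} y_3^r).
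\end{align*}
When $r = 0$, the last two lines hold with the $y_3$ term omitted. By Lemma \ref{lem:basic}, each line becomes an equality once we apply the operators below.

Apply $\pa_{(a,b-1,2)}$ to the first line. This operator is alternating in $y_2, y_3, y_4$, and it sends $y_2^{k-1}y_3^r$ to $z^{\ell-1} X_{a,b-1}(k-1,r)$ by \eqref{rotate}. This proves \eqref{recY} for $k \ge 2$. For $k = 1$ both sides vanish, because an alternating operator kills $\pa_1(y_1y_3^r) = z^{-1}y_3^r$.

Apply $\pa_{(a,b,1)}$ to the second line. For $b \ge 2$, Lemma \ref{lem:braid} gives \eqref{recA}. For $b = 0$ we have $\pa_{(a,0,1)}\pa_2 = \pa_{(a+1,0,2)}$, and the case $i=2$ of \eqref{XitoXY} gives \eqref{recC}.

Apply $\pa_{(a,b,1)}$ to the third line. Since $\pa_1s_1 = -\pa_1$, the right side becomes $-z^{-2}$ times the left side of \eqref{recB}. The operator $\pa_{(a,b,1)}\pa_0 = \pa_{(a,b+1,0)}$ is alternating in $y_0, y_1, y_2$, hence invariant under cyclic permutations of them. So the left side becomes $\pa_{(a,b+1,0)}(y_0^k y_1^{r+1}) = z^{-\ell-1} X_{a,b+1}(k,r+1)$.
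\end{proof}

The cases $b = 0$ and $r = 0$ of the proposition will not be used until \S\ref{ssec:edgeproof}.

\begin{lem} \label{lem:unique}
Let $X'_{a,b}(k,r) \in \ZZ[p^{\pm 1}]$ be given for all $a, b, k, r \ge 1$ with $k+r = \ell$. For even $b \ge 2$, define $Y'_{a,b}$ from $X'_{a,b-1}$ by \eqref{recY}, with $Y'_{a,b}(1,\ell-1) = 0$. Suppose that $X'$ is antisymmetric in $(k,r)$, satisfies \eqref{base}, and satisfies \eqref{recA} and \eqref{recB} for all even $b \ge 2$. Then $X'_{a,b}(k,r) = X_{a,b}(k,r)$ for all $a,b,k,r \ge 1$.
\end{lem}

\begin{proof}
Let $E = X' - X$, so that $E_{1,1} = 0$ and $E_{2,1} = 0$. It is enough to show, for even $b \ge 2$, that if $E_{a,b-1}$ vanishes then so do $E_{a,b}$, $E_{a+2,b-1}$ and $E_{a,b+1}$.

If $E_{a,b-1} = 0$ then $Y'_{a,b} = Y_{a,b}$. Let $D$ be either $z^{b/2} E_{a+2,b-1}$ or $-z^{1-\ell} E_{a,b+1}$. By \eqref{recA} or \eqref{recB}, together with antisymmetry,
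\[ D(k,r+1) = E_{a,b}(k,r) = -E_{a,b}(r,k) = -D(r,k+1) = D(k+1,r) \]
for all $k, r \ge 1$ with $k+r = \ell$. Therefore
\[ D(1,\ell) = D(2,\ell-1) = \dots = D(\ell,1) = -D(1,\ell). \]
Hence $D = 0$, and then $E_{a,b} = 0$ as well.
\end{proof}

%========================================================
\section{The closed formula} \label{sec:formula}
%========================================================

\begin{notation} \label{not:params}
For positive $a$ and $b$, write
\[ a = 2\alpha+1+\delta, \qquad b = 2\beta+1+\eta, \qquad \delta, \eta \in \{0,1\}. \]
Put $\nu = \alpha+\beta+2$, so that $\ell = 2\nu-1+\delta+\eta$, and put
\[ \lambda_{a,b} = p^{-\ell(\ell+\beta+2\eta) - (\beta+1)(2\beta+1+3\delta-\eta)}. \]
\end{notation}

%========================================================
\subsection{The formula in the standard regime}
%========================================================

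Following \cite{EJY2}, the \emph{standard regime} is the range $a, b \ge 1$ and $0 < k < \ell$. The statement that we prove by induction has no cases.

\begin{thm} \label{thm:X}
For $a, b, k, r \ge 1$ with $k+r = \ell$, we have
\begin{equation} \label{eq:X}
X_{a,b}(k,r) = (-1)^\eta\, \lambda_{a,b}\, (t)_\alpha (t)_\beta\; \theta_\nu(k,r)\, M_{\nu,\beta}(k,r).
\end{equation}
\end{thm}

Unpacking it gives the formula in its original form.\footnote{The product displayed in \cite[Theorem 5.4]{EJY2} also lists a factor $\kappa_3$, which is not defined there and should be read as $1$. Our $(t)_d$ is their $\rho'(d)$, and our $\{n\}$ is their $(q-q^{-1})[n]$.}

\begin{thm}[{\cite[Theorem 5.4]{EJY2}}] \label{thm:main}
In the standard regime,
\[ \Xi(a,b,i,k) = (-1)^{\beta+k}\, \gamma_1\gamma_2\gamma_3\, \kappa_1\kappa_2\, \lambda_1\lambda_2\lambda_3\lambda_4\lambda_5. \]
Here $\gamma_1 = (t)_\alpha (t)_\beta$, and $\gamma_2$ and $\gamma_3$ are given by the following table.
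\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{ccc|l|l}
a & b & i & \gamma_2 & \gamma_3 \\ \hline
\text{odd} & \text{odd} & \text{any} & 1 & \magic(\nu,k,\beta,-1) \\
\text{even} & \text{odd} & \text{any} & q^{-\nu}\{k-\nu\} & \magic(\nu,k,\beta,0) \\
\text{odd} & \text{even} & 1 & q^{-\nu}\{\nu-k\} & \magic(\nu,k,\beta,0) \\
\text{even} & \text{even} & 1 & q^{-\ell}\{k-\nu\}\{\nu+1-k\} & \magic(\nu,k,\beta,1) \\ \hline
\text{odd} & \text{even} & 2 & q^{1-\ell}\{\ell-1-k\} & \magic(\nu,k,\beta,-1) \\
\text{even} & \text{even} & 2 & q^{1-\ell-\nu}\{k-\nu\}\{\ell-1-k\} & \magic(\nu,k,\beta,0) \\ \hline
\text{odd} & \text{even} & 3 & q^{1-\ell}\{1-k\} & q^\beta \magic(\nu,k-1,\beta,-1) \\
\text{even} & \text{even} & 3 & q^{1-\ell-\nu}\{k-1\}\{\nu+1-k\} & q^\beta \magic(\nu,k-1,\beta,0)
\end{array} \]
The pair $(\kappa_2,\lambda_5)$ is $(1,1)$, $(q^{2k},z^\ell)$, $(1,z^{-\ell})$ for $i = 1,2,3$ respectively, and
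\begin{gather*}
\kappa_1 = z^k q^{k(k-\beta-\ell)}, \qquad \lambda_1 = z^{\binom{\beta}{2} - \binom{\ell+1}{2}}\, p^{-(\beta+1)(\ell+3\beta)}, \\
\lambda_2 = z^{\beta - \delta(2\beta+3)}, \qquad \lambda_3 = z^{(1-\eta)(\ell+1)}, \qquad \lambda_4 = p^{(\beta+3)(\delta+\eta-1)}.
\end{gather*}
\end{thm}

%========================================================
\subsection{The formula for edge cases}
%========================================================

When $a = b = 0$, the definition gives $\pa_i(x_i) = 1$, $\pa_i(x_{i+1}) = -z^{-1}$ and $\pa_i(x_{i+2}) = 0$. The next theorem covers everything else. A bar denotes the substitution $z \mapsto z^{-1}$.

\begin{thm}[{\cite[\S 5.3]{EJY2}}] \label{thm:edge}
The following formulas hold.
\begin{enumerate}
\item Let $a \ge 1$ and $b \ge 0$. Then $\Xi(a,b,i,\ell) = \Xi(a,b,i+1,0)$. This scalar is zero if $b$ is odd. If $b = 2e$, it equals
\[ (-1)^{\ell+e+1}\, \nabla\, z^{-\binom{\ell}{2} + \binom{e}{2} + \ell e}\, (t)_{\lfloor a/2 \rfloor + e}, \]
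where $\nabla = 1,\ 0,\ -z^{-\ell}$ for $i = 1,2,3$ respectively.

\item Let $a \ge 1$, $b = 0$ and $0 < k < \ell$. Then
\[ \Xi(a,0,i,k) = (-1)^{k+1} q^{k(k-1)} z^{-\binom{\ell}{2}} p^{k(3\ell-1)}\, (t)_\alpha\; \omega_i, \]
where
\[ (\omega_1,\omega_2,\omega_3) = \begin{cases} (0,\ p^{-3k},\ -p^{-\ell-3k}) & \text{if $a$ is odd}, \\ (p^{-2\ell},\ p^{3\ell-6k-3},\ p^{-\ell-3}) & \text{if $a$ is even}. \end{cases} \]

\item Let $a = 0$, $b \ge 1$ and $0 \le k \le \ell$. Then
\[ \Xi(0,b,i,k) = (-z)^{-\ell}\; \overline{\Xi(b,0,-i-1,\ell-k)}. \]
\end{enumerate}
\end{thm}

%========================================================
\subsection{Proof of the formula in the standard regime}
%========================================================

\begin{proof}[Proof of Theorem \ref{thm:X}]
Let $X'$ be the right side of \eqref{eq:X}. We check the hypotheses of Lemma \ref{lem:unique}. Antisymmetry follows from Lemma \ref{lem:sym}. The base cases \eqref{base} hold because $M_{\nu,0} = 1$ and
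\[ \lambda_{1,1} = z^{-5}, \qquad \theta_2(2,1) = t, \qquad \lambda_{2,1} = z^{-10}, \qquad \theta_2(3,1) = t^2(t-1). \]

Now let $b = 2\beta+2$, so that $\ell = 2\nu+\delta$. We use the notation of Lemma \ref{lem:contig}, in which $KL = t^{\ell-1}$ and $N = p^{3\ell+3\delta}$. The recursions involve three pairs besides $(a,b)$. All three have $\eta = 0$ and the same $\delta$, and Notation \ref{not:params} gives the following data.
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
\text{pair} & \text{length} & \text{parameters} & \lambda_{\text{pair}}/\lambda_{a,b} \\ \hline
(a,b-1) & \ell-1 & \alpha,\ \beta,\ \nu & z^{2\ell-1} \\
(a+2,b-1) & \ell+1 & \alpha+1,\ \beta,\ \nu+1 & z^{-\beta-1} \\
(a,b+1) & \ell+1 & \alpha,\ \beta+1,\ \nu+1 & p^{-\ell-6\beta-3\delta-8} = z^{\ell-1} t^{-\beta-1} N^{-1}
\end{array} \]
Put $C = \lambda_{a,b}\, (t)_\alpha (t)_\beta\, \theta_\nu(k-1,r)$. By this table and \eqref{thetaratios},
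\begin{align}
\nonumber X'_{a,b}(k,r) &= C\, (L-N)\, h_\beta, \\
\label{eq:Y} Y'_{a,b}(k,r) &= C\, t^{\ell-1}(1-t^{1-k})\, f_\beta = C\, L(K-1)\, f_\beta, \\
\nonumber z^{b/2} X'_{a+2,b-1}(k,r+1) &= -C\, N(1-t^{\alpha+1})\, g_\beta = C\, (KLt^{-\beta} - N)\, g_\beta, \\
\nonumber -z^{1-\ell} X'_{a,b+1}(k,r+1) &= C\, (t^{-\beta-1} - 1)\, g_{\beta+1}.
\end{align}
So \eqref{recA} and \eqref{recB} for $X'$ are \eqref{contigA} and \eqref{contigB} multiplied by $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
This is a change of notation. The exponents of $p$ in $\lambda_1, \dots, \lambda_4$ are
\begin{gather*}
-\ell(\ell+\beta+2) - 2\beta(\beta+2), \qquad 2\beta - \delta(4\beta+6), \\
2(1-\eta)(\ell+1), \qquad (\beta+3)(\delta+\eta-1),
\end{gather*}
and adding them shows that $\lambda_1\lambda_2\lambda_3\lambda_4 = \lambda_{a,b}$. Put $r = \ell-k$, so that $\kappa_1 = z^k q^{-kr-k\beta}$, and let
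\[ U = (-1)^{\beta+k} q^{-kr-k\beta}\, \gamma_1\, \lambda_{a,b}. \]
By \eqref{XitoXY}, we must show that $U\gamma_2\gamma_3$ equals $X_{a,b}(k,r)$, $Y_{a,b}(r,k)$, $-Y_{a,b}(k,r)$ for $i = 1,2,3$ respectively.

By Theorem \ref{thm:X} and Lemma \ref{lem:magic},
\[ X_{a,b}(k,r) = U \cdot (-1)^\eta \Big( \prod_{c=\nu}^{\ell-\nu} q^{-c}\{k-c\} \Big) \cdot \magic(\nu,k,\beta,\ell-2\nu). \]
The product has $\delta+\eta$ factors, and we obtain the first four rows of the table for $i = 1$. If $b$ is odd, then $X_{a,b}(k,r) = Y_{a,b}(r,k) = -Y_{a,b}(k,r)$ by Lemma \ref{lem:braid}, so the first two rows hold for all $i$.

If $b$ is even, we use \eqref{eq:Y}, in which $L(K-1) = -q^{1-\ell-r}\{k-1\}$. With Lemmas \ref{lem:sym} and \ref{lem:magic} it gives
\begin{align*}
Y_{a,b}(r,k) &= \lambda_{a,b}\, \gamma_1\, q^{1-\ell-k}\{r-1\}\, \theta_\nu(k,r-1)\, M_{\nu,\beta}(k,r-1) \\
&= U \cdot q^{1-\ell}\{\ell-1-k\} \big(q^{-\nu}\{k-\nu\}\big)^{\delta} \cdot \magic(\nu,k,\beta,\delta-1), \\
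-Y_{a,b}(k,r) &= \lambda_{a,b}\, \gamma_1\, q^{1-\ell-r}\{k-1\}\, \theta_\nu(k-1,r)\, M_{\nu,\beta}(k-1,r) \\
&= U \cdot q^{1-\ell}\{1-k\} \big(q^{-\nu}\{k-1-\nu\}\big)^{\delta} \cdot q^\beta \magic(\nu,k-1,\beta,\delta-1).
\end{align*}
These are the last four rows.
\end{proof}

%========================================================
\subsection{Proof of the formula for edge cases} \label{ssec:edgeproof}
%========================================================

\begin{proof}[Proof of Theorem \ref{thm:edge}]
(1) The equality $\Xi(a,b,i,\ell) = \Xi(a,b,i+1,0)$ is a case of \eqref{rotate}. If $b$ is odd, the operator is alternating, so it kills $x_1^\ell$. Let $b = 2e$. Since $Y_{a,b}(0,\ell) = 0$ and $Y_{a,b}(\ell,0) = X_{a,b}(\ell,0)$, equation \eqref{XitoXY} accounts for $\nabla$, and we may take $i = 1$. The case $r = 0$ of \eqref{recB} gives
\[ \Xi(a,b,1,\ell) = -z\, X_{a,b+1}(\ell,1), \]
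and Theorem \ref{thm:X} applies to the right side. Its parameters are $\alpha$, $e$ and $\nu = \alpha+e+2$, with $2\nu = \ell+2-\delta$. We have $M_\nu(\ell,1) = (t^{\nu+\delta}x)_{\alpha+e}$, so the $q$-binomial theorem gives
\[ (t)_\alpha (t)_e\, M_{\nu,e}(\ell,1) = (-1)^e\, t^{\binom{e}{2} + e(\nu+\delta)}\, (t)_{\alpha+e}. \]
Also $\theta_\nu(\ell,1) = (-1)^\ell q^{-\ell-\delta}(1-t^{\alpha+e+1})^\delta$. Hence $\Xi(a,b,1,\ell)$ is $(-1)^{\ell+e+1}(t)_{\alpha+\delta+e}$ times $p$ to the power
\begin{multline*}
2 - (\ell+1)(\ell+1+e) - (e+1)(2e+1+3\delta) + 3e(e-1) + 3e(\ell+2+\delta) + 3(\ell+\delta) \\
= -\ell(\ell-1) + e(e-1) + 2\ell e.
\end{multline*}
As $\alpha+\delta = \lfloor a/2 \rfloor$, this is the claim.

(2) For $k+r = \ell = a+1$, put $G_a(k,r) = (-1)^{k+1} q^{-kr} z^{-\binom{\ell+1}{2}} (t)_\alpha$. The factor in front of $\omega_i$ is $z^{k+\ell} G_a(k,r)$, and $G_a(r,k) = (-1)^\ell G_a(k,r)$. By \eqref{XitoXY}, it therefore suffices to show that for $k, r \ge 1$,
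\begin{equation} \label{bzero}
\big(X_{a,0}(k,r),\ Y_{a,0}(k,r)\big) = G_a(k,r) \cdot \begin{cases} (0,\ q^{-r}) & \text{if $a$ is odd}, \\ (1,\ -q^{-a}) & \text{if $a$ is even}. \end{cases}
\end{equation}
We have $z^{1-\ell}\lambda_{a,1} = z^{-\binom{\ell+1}{2}} q^{\ell+\delta}$. So \eqref{recB}, with Theorem \ref{thm:X} for the pair $(a,1)$, reads
\[ X_{a,0}(k,r) + q^{2r}\, Y_{a,0}(k,r) = q^r (q^{-r} - q^{1-k})^\delta\, G_a(k,r). \]
The values in \eqref{bzero} satisfy this equation. For each $a$, the claim for $X$ thus follows from the claim for $Y$.

We induct on $a$, starting from $Y_{1,0}(1,1) = \pa_0\pa_1(y_1y_3) = 1 = q^{-1}G_1(1,1)$. Assume \eqref{bzero} for $a$. Then the left side of \eqref{recC} is $q^{-r}G_a(k,r)$ if $a$ is odd, and $(1-t^{\alpha+1})G_a(k,r)$ if $a$ is even. By part (1), this remains true in the case $r = 0$. Since
\[ G_{a+1}(r+1,k) = (-1)^a q^{-k} z^{-\ell-1} (1-t^{\alpha+1})^\delta\, G_a(k,r), \]
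equation \eqref{recC} says that $Y_{a+1,0}(r+1,k)/G_{a+1}(r+1,k)$ is $-q^{-a-1}$ if $a$ is odd, and $q^{-k}$ if $a$ is even. This is the claim for $Y_{a+1,0}$.

(3) Let $\tau$ be the ring automorphism with $\tau(z) = z^{-1}$ and $\tau(x_j) = x_{-j}$. It exchanges $x_1$ and $x_2$. We have $\tau s_j = s_{-j-1}\tau$ and $\tau(x_j - zx_{j+1}) = -z^{-1}(x_{-j-1} - zx_{-j})$, so $\tau\pa_j = -z\,\pa_{-j-1}\tau$. Hence $\tau\, \pa_{(b,0,-i-1)} = (-z)^\ell\, \pa_{(0,b,i)}\, \tau$. Apply both sides to $x_1^{\ell-k}x_2^k$.
\end{proof}

%========================================================
\section{Evaluation at a root of unity} \label{sec:rou}
%========================================================

Let $m \ge 2$, and specialize $p$ to a primitive $6m$-th root of unity. Then $t$ is a primitive $m$-th root of unity, and $p^{3m} = q^m = -1$. For $a+b+1 = 3m$, write $\xi_m(a,i)$ for the specialization of $\Xi(a,b,i,2m)$.

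%========================================================
\subsection{Statement of the result}
%========================================================

Suppose that $a, b \le 2m$. Then $a, b \ge 1$ and $\alpha, \beta \le m-1$. Put $d = \lfloor m/2 \rfloor$ and
\[ u = \nu-m-1 = \alpha+\beta+1-m. \]
Since $2u = m-1-\delta-\eta$, we have $u = d$ if $a$ and $b$ are both odd, and $u = d-1$ otherwise. Thus $u$ is the integer called $\operatorname{bot}$ in \cite{EJY2}, and $0 \le u \le \min(\alpha,\beta)$.

\begin{thm} \label{thm:rou}
If $a > 2m$ or $b > 2m$, then $\xi_m(a,i) = 0$. Otherwise, for every $i$,
\[ \xi_m(a,i) = (-1)^{a+1}\, m^2\, z^{2m}\, \lambda_{a,b}\; q^{(\alpha-u)(\beta-u)} {m-1-u \brack \beta-u}. \]
\end{thm}

In \cite{EJY2} the unit is written differently. We record that version too, with its four cases merged.

\begin{cor}[{\cite[Theorem 6.7]{EJY2}}] \label{cor:rou}
If $a, b \le 2m$, then
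\begin{multline*}
\xi_m(a,i) = (-1)^{d+a+\beta}\, m^2 z^{2m}\, q^{\binom{d+1}{2} - \binom{\alpha+1}{2} - \binom{\beta+1}{2}} {m-1-u \brack \beta-u} \\
\times p^{-(\beta+1)(2\beta+1+3\delta-\eta) + 3d\delta\eta}.
\end{multline*}
\end{cor}

%========================================================
\subsection{Evaluation of the factors}
%========================================================

\begin{proof}[Proof of Theorem \ref{thm:rou}]
If $a > 2m$ or $b > 2m$, then Theorems \ref{thm:main} and \ref{thm:edge} exhibit $1-t^m$ as a factor of $\Xi(a,b,i,2m)$. Assume now that $a, b \le 2m$.

We first show that $\xi_m(a,i)$ does not depend on $i$; compare \cite[Corollary 3.20]{EJY1}. Put $v_j = y_j^m$, so that $v_{j+3} = v_j$. The elementary symmetric polynomials $e_1, e_2$ in $v_1, v_2, v_3$ are fixed by every $s_j$. As in Lemma \ref{lem:basic}, a product of $3m$ Demazure operators therefore kills
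\[ v_1v_2\, e_1 - v_2\, e_2 = v_1^2v_2 - v_2^2v_3. \]
By \eqref{rotate} and $z^{3m} = 1$, it follows that $\pa_{(a,b,i+1)}(v_1^2v_2) = \pa_{(a,b,i)}(v_1^2v_2)$. So $\xi_m(a,i) = z^{2m} X_{a,b}(2m,m)$ for all $i$.

Now we evaluate the factors of \eqref{eq:X}. For $0 \le j \le m-1$, let $\pi_j = \prod_{c=1}^j (1-t^{-c})$, which is nonzero. We have $(tx)_{m-1} = 1+x+\dots+x^{m-1}$ and $3m-\nu = 2m-1-u$, so
\[ M_\nu(2m,m) = (1+x+\dots+x^{m-1}) \prod_{c=1}^{u} (1-t^{-c}x). \]
Since $u \le \beta \le m-1$, the coefficient of $x^\beta$ is the sum of all coefficients of the last product. Thus $M_{\nu,\beta}(2m,m) = \pi_u$. Next,
\[ \theta_\nu(2m,m) = \prod_{c=m+1+u}^{2m-1-u} (t^c-1) = (-1)^{\delta+\eta}\, \frac{\pi_{m-1-u}}{\pi_u}. \]
Finally $(t)_j\, \pi_{m-1-j} = (t)_{m-1} = m$, so that $(t)_\alpha (t)_\beta = m^2/(\pi_{\beta-u}\pi_{\alpha-u})$. Altogether,
\[ X_{a,b}(2m,m) = (-1)^\delta\, m^2\, \lambda_{a,b}\, \frac{\pi_{m-1-u}}{\pi_{\alpha-u}\, \pi_{\beta-u}}. \]
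The theorem follows, because $1-t^{-c} = -q^c\{c\}$ and $(\alpha-u)+(\beta-u) = m-1-u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rou}]
Since $p^\ell = -1$ and $\alpha+\beta+1 = m+u$, we have
\begin{gather*}
\lambda_{a,b} = (-1)^{m+\beta}\, p^{-(\beta+1)(2\beta+1+3\delta-\eta)}, \\
(\alpha-u)(\beta-u) = \tbinom{m}{2} + \tbinom{u+1}{2} - \tbinom{\alpha+1}{2} - \tbinom{\beta+1}{2}.
\end{gather*}
It remains to see that $(-1)^{m+1} q^{\binom{m}{2} + \binom{u+1}{2}} = (-1)^d q^{\binom{d+1}{2} - d\delta\eta}$. If $m$ is odd, then $(-1)^{m+1} q^{\binom{m}{2}} = (-1)^d$ and $u = d - \delta\eta$. If $m$ is even, then $(-1)^{m+1} q^{\binom{m}{2}} = (-1)^d q^d$, while $u = d-1$ and $\delta\eta = 0$. The equality holds in both cases.
\end{proof}

\end{document}
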